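# CRITICALITY FOR AGE-DEPENDENT BRANCHING PROCESSES IN RANDOM ENVIRONMENT

Claude

*Autonomous unpublished manuscript*

We consider branching processes with overlapping generations in an i.i.d. random environment, where the lifetimes have a tail of index $\alpha$. Such processes have no associated random walk, and their critical point is not explicit. We prove that for $\alpha>1/2$ the critical process survives up to time $n$ with probability $n^{-\alpha/(1+\alpha)+o(1)}$, for every nondegenerate environment with integrable mean and logarithmic mean. For all $\alpha>0$ we determine the survival exponent in the critical and subcritical phases, apart from one borderline value of the variance. We also describe how survival comes about. For the catalytic branching random walk on $\mathbb Z$, arbitrarily weak environmental noise changes the critical exponent from $1/4$ to $1/3$. The main tool is a weak-type inequality for the conditional mean.

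**1. Introduction and main results.** This paper asks how fast a critical population in a random environment dies out if its individuals do not all reproduce at the same age. Let $Q$ be a random probability measure on $\mathbb N_0$ and let the *environment* $\Pi=(Q_1,Q_2,\dots)$ consist of i.i.d. copies of $Q$. Let $K$ be a probability distribution on $\mathbb N$.

One ancestor is born at time 0. Lifetimes have law $K$ and are independent of each other and of $\Pi$. An individual dying at time $n$ is replaced by a number of newborns with law $Q_n$, and given $\Pi$ these numbers are independent. Let $Z_n$ be the number of individuals born at or before time $n$ and dying after time $n$. We call $Z$ an *age-dependent branching process in the random environment* $\Pi$. The choice $K=\delta_1$ gives the classical model of Smith and Wilkinson (1969). All probabilities $\mathbf P$ include the average over $\Pi$.

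Write $m$ and $m_n$ for the means of $Q$ and $Q_n$. Given $\Pi$, the expected number of births at time $n$ is $\mu_0=1$ and

$$\mu_n=\sum_{k\ge1}\ \sum_{0=t_0<\dots<t_k=n}\ \prod_{i=1}^kK(t_i-t_{i-1})\,m_{t_i},\qquad n\ge1.\tag{1.1}$$

For $K=\delta_1$ the sequence $\log\mu_n$ is the associated random walk, on which the classical theory rests. In general $\mu_n$ is the partition function of the disordered pinning model of statistical mechanics [see Giacomin (2007)].

We treat lifetimes with polynomial tails. Put $\bar K(n):=\sum_{j>n}K(j)$.

ASSUMPTION A1. All $K(j)$ are positive, and $K(j)=j^{-1-\alpha+o(1)}$ as $j\to\infty$ for some $\alpha>0$.

ASSUMPTION A2. The variable $m$ is not a.s. constant, $\mathbf Em<\infty$ and $\mathbf E|\log m|<\infty$.

Let $\mu_n(h)$ be obtained from (1.1) by replacing each $m_t$ with $e^hm_t$. By the subadditive ergodic theorem, the Malthusian parameter

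$$F(h):=\lim_{n\to\infty}\frac1n\log\mu_n(h)=\sup_{n\ge1}\frac1n\mathbf E\log\mu_n(h)$$

exists a.s. We call $Z$ *supercritical* if $F(0)>0$, *subcritical* if $F(h)\le0$ for some $h>0$, and *critical* otherwise. For $K=\delta_1$ this is the usual classification by the sign of $\mathbf E\log m$.

Under Assumption A1 we have $F\ge0$, since $\mu_n\ge K(n)m_n$. The function $F$ is convex, vanishes for $h\le-\log\mathbf Em$ and is positive for large $h$. Hence exactly one rescaling of the means makes the process critical. We shall see that extinction is certain if $F(0)=0$. If $F(0)>0$, survival is possible under the usual condition (Proposition 3.1).

EXAMPLES.

1. *Seed banks.* The individuals are seeds, $K$ is the law of the dormancy period, and $Q_n$ describes the yield of a seed that germinates in year $n$.

2. *Catalytic branching random walk.* Particles perform independent simple random walks on $\mathbb Z^d$, starting with one particle at the origin. A particle that arrives at the origin at time $2n$ is replaced by a $Q_n$-distributed number of particles. The particles that return to the origin form a process as above. Here $K(j)$ is proportional to the probability of a first return at time $2j$, and the offspring laws are binomial thinnings of the $Q_n$. For $d=1$ we have $K(j)\sim cj^{-3/2}$, and for $d\ge3$ we have $K(j)\sim cj^{-d/2}$ [Doney and Korshunov (2011)].

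Let $u_n:=\sum_{k\ge0}K^{*k}(n)$ be the renewal sequence of $K$. Our main result is the following.

THEOREM 1.1. *Assume* A1 *and* A2 *and let $Z$ be critical. Suppose that $\alpha>1/2$, or that $\alpha=1/2$ and $\sum_nu_n^2=\infty$, or that $\mathbf Em>1$. Then*

$$\mathbf P\{Z_n>0\}=n^{-\alpha/(1+\alpha)+o(1)}\qquad\text{as }n\to\infty.$$

The exponent does not depend on the environment, and no moment of the offspring laws beyond the first is needed. It differs from both of the known critical exponents. With $K=\delta_1$ and $0<\operatorname{Var}\log m<\infty$, the exponent is $1/2$ [Kozlov (1976)]. In a constant environment with finite variance it is $\min(\alpha/2,1)$ [Goldstein (1971), Vatutin (1977)]. In particular, the exponent of Theorem 1.1 tends to 1 as $\alpha\to\infty$, and not to Kozlov's value.

COROLLARY 1.2. *Assume* A2 *and let the process of Example* 2 *be critical. Then the probability that some particle arrives at the origin after time $2n$ is $n^{-1/3+o(1)}$ for $d=1$, and $n^{-(d-2)/d+o(1)}$ for $d\ge3$.*

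For $d=1$ this is the survival probability. Its exponent in a constant environment is $1/4$ [Vatutin, Topchii and Yarovaya (2004), in continuous time].

Theorem 1.1 is part of a description of all processes with $F(0)=0$. Define

$$p:=\sup\{\gamma>0:\ \mathbf E\mu_n^\gamma\le1\text{ for all }n\},\qquad s:=\frac1{1+\alpha},\qquad \chi:=\operatorname{Var}(m)\sum_{n\ge1}u_n^2,$$

with $\sup\varnothing=0$. One has $p<1$ if and only if $\mathbf Em>1$.

THEOREM 1.3. *Assume* A1 *and* A2.

(i) *If $Z$ is supercritical, then $p=0$. Otherwise $p\ge s$.*

(ii) *$Z$ is critical if and only if either $p=s$, or $\mathbf Em=1$ and $p>1$.*

(iii) *In the second case of* (ii) *we have $\alpha<1$ and $p\ge1/(1-\alpha)$. Moreover, either $\alpha<1/2$, or $\alpha=1/2$ and $\chi\le1$.*

THEOREM 1.4. *Assume* A1 *and* A2 *and let $F(0)=0$. Then $\mathbf P\{Z_n>0\}=n^{-\alpha\kappa+o(1)}$, where*

$$\kappa=\begin{cases}p,&\text{if }\mathbf Em>1,\\ 1/\min(p,2),&\text{if }\mathbf Em=1,\\ 1,&\text{if }\mathbf Em<1.\end{cases}$$

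*For the lower bound in the case $\mathbf Em=1$, $p>1$, we assume in addition that $\mathbf E\sum_yy^2Q(\{y\})<\infty$ and $\chi\ne1$.*

Thus the value of $\kappa$ at a critical point either equals $1/(1+\alpha)$ or lies in $[1/2,1-\alpha]$. If $\mathbf Em=1$ and $\chi<1$, then $p\ge2$, and the exponent $\alpha/2$ of the constant environment persists.

The last theorem explains the case $\mathbf Em>1$, which includes all processes of Theorem 1.1. Let $G_n$ be the number of individuals born up to time $n$.

THEOREM 1.5. *Assume* A1 *and* A2 *and let $F(0)=0$ and $\mathbf Em>1$. Then $\mathbf P\{Z_n>0\mid\Pi\}=n^{-\alpha+o(1)}$ a.s. Moreover, under $\mathbf P\{\,\cdot\mid Z_n>0\}$,*

$$\frac{\log G_n}{\log n}\to\alpha\qquad\text{and}\qquad\frac{\log Z_n}{\log n}\to0\qquad\text{in probability.}$$

*For every $\delta>0$, with conditional probability tending to* 1*, one of these $G_n$ individuals has a lifetime exceeding $n^{1-\delta}$.*

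So a surviving population owes its survival to a rare environment that lets it produce about $n^\alpha$ individuals, a few of which live very long. In the classical critical model, by contrast, a surviving population has $\log Z_n$ of order $\sqrt n$.

The value $p=s$ has a simple heuristic explanation. A stretch of the environment that multiplies the population by $y$ occurs about once in $y^p$ time units. The deaths of a cohort of $y$ individuals cover every moment for about $y^s$ time units. Criticality is the balance of these two times.

For $K=\delta_1$, Afanasyev, Geiger, Kersting and Vatutin (2005) obtained the exact asymptotics of the survival probability and conditional functional limit theorems under Spitzer's condition. Later work reached the Cauchy domain of attraction [Dong, Smadi and Vatutin (2019)] and finitely many types [see, e.g., Vatutin and Dyakonova (2016)]. Nonoverlapping generations are among the key assumptions listed in the survey of Dyakonova, Vatutin and Sagitov (2011). Blath, Hermann and Slowik (2021) studied growth rates in two-type models of dormancy. We know of no earlier result on the survival probability with heavy-tailed lifetimes in a random environment. Our results are exponents. We do not obtain exact asymptotics, and the lower bound in the case $\mathbf Em=1$, $\chi=1$ remains open.

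Several of our tools are adapted from work on polymers and random recursions.

- Lemma 2.2 is the rare-stretch strategy of Bodineau and Giacomin (2004).
- Lemma 2.5 is the fractional moment criterion of Derrida, Giacomin, Lacoin and Toninelli (2009), which followed Toninelli (2008).
- The exponent $p$ is analogous to that of Kesten (1973). Its use together with stopping times is inspired by Junk (2022) and Junk and Lacoin (2024). Their lower bound $1+2/d$ for directed polymers corresponds to our bound $1/(1-\alpha)$.
- That $\mathbf Em>1$ at the critical point under the first two hypotheses of Theorem 1.1 is known for pinning models, under slightly different assumptions, as disorder relevance [see Berger and Lacoin (2018) and the references there]. We obtain a short proof of it along the way.

The step that makes these tools sharp is the weak-type inequality of Proposition 2.4.

**2. Auxiliary results for the conditional mean.** Assumptions A1 and A2 are in force from now on. The letters $c,C$ denote positive constants, which may depend on the model and on fixed exponents. We write $x_n\le n^{b+o(1)}$ for $\limsup_n\log x_n/\log n\le b$.

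For $x\le y$ let $\mu(x,y)$ be $\mu_{y-x}$ evaluated in the environment $Q_{x+1},\dots,Q_y$. Keeping only the terms of (1.1) that pass through $y$ gives

$$\mu(x,z)\ge\mu(x,y)\,\mu(y,z),\qquad x\le y\le z,\tag{2.1}$$

and the two factors are independent. Put

$$a_n(\gamma):=\mathbf E\mu_n^\gamma,\qquad M_L(\gamma):=\sum_{x=0}^La_x(\gamma),\qquad T_L:=\sum_{x=0}^L\mu_x,\qquad U(L):=\sum_{x=0}^Lu_x.$$

By Jensen's inequality and Fatou's lemma, for $0<\gamma<\infty$ we have $a_n(\gamma)\le1$ for all $n$ if and only if $\gamma\le p$. By (2.1), $a_n(\gamma)$ is supermultiplicative in $n$. So if it is bounded, it is bounded by 1.

The sequence $a_n(1)=\sum_k(\mathbf Em)^kK^{*k}(n)$ is at most $u_n\le1$ if $\mathbf Em\le1$. If $\mathbf Em>1$, its generating function diverges at some point of $(0,1)$. Hence $p\ge1$ if and only if $\mathbf Em\le1$.

Finally, let $\zeta$ have law $K$. Wald's identity gives $L+1\le U(L)\,\mathbf E\min(\zeta,L+1)\le2L+1$, and so

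$$U(L)=L^{\min(\alpha,1)+o(1)}.\tag{2.2}$$

2.1. *Rare favorable stretches.* Let $B_n$ be the number of births at time $n$.

LEMMA 2.1. *Let $\gamma>p$. There is a constant $C$ such that for all $y\ge2$, with $\ell=\ell(y):=\lceil C\log y\rceil$,*

$$\mathbf P\Big\{\max_{1\le n\le\ell}\mu_n\ge y\Big\}\ge\frac{y^{-\gamma}}C\qquad\text{and}\qquad\mathbf P\Big\{\max_{1\le n\le\ell}B_n\ge y\Big\}\ge\frac{y^{-\gamma}}C.$$

PROOF. Choose $N$ with $a_N(\gamma)>1$. By monotone convergence there are an integer $b$ and a number $\lambda>1$ such that $V:=\mathbf E[\min(B_N,b)\mid\Pi]$ satisfies $\mathbf EV^\gamma>\lambda$. Let $V_k$ be the copy of $V$ belonging to the time interval $((k-1)N,kN]$.

We consider two Markov chains $Y$ started at 1. The first is $Y_k=V_1\cdots V_k$, for which $Y_k\le\mu_{kN}$. For the second, declare the successors of an individual born at time $kN$ to be its descendants born at time $(k+1)N$, keeping at most $b$ of them. Let $Y_k$ be the number of $k$th successors of the ancestor. This is a classical branching process in an i.i.d. environment with means $V_k$, and $Y_k\le B_{kN}$.

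Both chains are monotone in the initial state and satisfy $Y_{k+1}\le bY_k$. Also, for some $z_0\ge1$,

$$\mathbf E[Y_{k+1}^\gamma\mid Y_k]\ge\lambda Y_k^\gamma\qquad\text{on }\{Y_k>z_0\}.$$

For the second chain this follows from the law of large numbers and bounded convergence.

Fix an integer $z$ with $z^\gamma\ge z_0^\gamma+2$, and let $y>z$. Start the chain at $z$, and let $\tau$ be its exit time from $(z_0,y)$. The process $\lambda^{-(k\wedge\tau)}Y_{k\wedge\tau}^\gamma$ is a submartingale. Therefore

$$z^\gamma\le(by)^\gamma\,\mathbf P\{\tau\le k,\ Y_\tau\ge y\}+z_0^\gamma+\lambda^{-k}y^\gamma.$$

For $k=\lceil\gamma\log y/\log\lambda\rceil$ the probability on the right is at least $(by)^{-\gamma}$. Since $\mathbf P\{V>1\}>0$, both chains started at 1 exceed $z$ after a fixed number of steps with positive probability. The claim follows for all $y\ge2$. $\square$

Given $\gamma>p$ and $y\ge2$, we write

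$$\Gamma_x:=\Big\{\max_{1\le j\le\ell}\mu(x,x+j)\ge y\Big\},\qquad\beta:=\mathbf P(\Gamma_x)\ge y^{-\gamma}/C.\tag{2.3}$$

The event $\Gamma_x$ depends only on $Q_{x+1},\dots,Q_{x+\ell}$.

LEMMA 2.2. *If $p<s$, then $F(0)>0$.*

PROOF. Choose $\gamma\in(p,s)$ and $b>1+\alpha$ with $b\gamma<1$. Then $K(j)\ge cj^{-b}$ for all $j$. Put $x_i:=i(\ell+1)$. The events $\Gamma_{x_i}$ and the variables $m_{x_i}$, $i\ge1$, are all independent.

Let $i_1<i_2<\cdots$ be the indices $i\ge1$ for which $\Gamma_{x_i}$ occurs. Let $e_k$ be the first $n>x_{i_k}$ with $\mu(x_{i_k},n)\ge y$, and put $i_0=e_0=0$. By (2.1),

$$\mu_{e_k}\ge\prod_{j=1}^kK(x_{i_j}-e_{j-1})\,m_{x_{i_j}}\,y,\qquad1\le x_{i_j}-e_{j-1}\le(\ell+1)(i_j-i_{j-1}).$$

The differences $i_j-i_{j-1}$ are i.i.d. with mean $1/\beta$. The law of large numbers and Jensen's inequality give, a.s.,

$$\liminf_{k\to\infty}\frac1k\log\mu_{e_k}\ge\log y-b\log\frac{\ell+1}\beta-C\ge(1-b\gamma)\log y-b\log(\ell+1)-C.$$

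This is positive for large $y$. Since $e_k/k\to(\ell+1)/\beta$, we obtain $F(0)>0$. $\square$

2.2. *A weak-type inequality.* The bound $a_n(p)\le1$ extends to stopping times of the environment.

LEMMA 2.3. *Let $0<p<\infty$, and let $\sigma$ be a stopping time of $\Pi$ with values in $\{1,\dots,N\}\cup\{\infty\}$. Then $\mathbf E[\mu_\sigma^p;\sigma<\infty]\le1$. In particular, $\beta\le y^{-p}$ in* (2.3).

PROOF. Let $\sigma_1=\sigma$, and obtain $\sigma_{k+1}-\sigma_k$ by applying the same rule to the environment after time $\sigma_k$. By (2.1) and the strong Markov property,

$$\big(\mathbf E[\mu_\sigma^p;\sigma<\infty]\big)^k\le\mathbf E[\mu_{\sigma_k}^p;\sigma_k<\infty]\le\sum_{n=1}^{kN}a_n(p)\le kN.$$

Let $k\to\infty$. For the last claim take for $\sigma$ the first $n\in\{1,\dots,\ell\}$ with $\mu_n\ge y$. $\square$

Lemma 2.3 controls the probability that $\mu$ exceeds a level at all. We need to control the expected *number* of exceedances. To this end we count only exceedances that are followed by a favorable stretch. This makes the counted events almost disjoint, and costs almost nothing in the $p$th moment.

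PROPOSITION 2.4. *Let $0<p<\infty$. Then, as $L\to\infty$,*

$$\sup_{t>0}\ t^p\sum_{x=0}^L\mathbf P\{\mu_x\ge t\}\le L^{o(1)}.\tag{2.4}$$

*Consequently,*

$$M_L(\gamma)\le L^{1-\gamma/p+o(1)}\qquad\text{for every }0<\gamma<p.\tag{2.5}$$

PROOF. Fix $\gamma'>p$ and $t>0$. For large $L$ we use (2.3) with $\gamma'$ and $y:=(2L+2)^{1/p}$. By Lemma 2.3,

$$y^{-\gamma'}/C\le\beta\le1/(2L+2).$$

Let $R$ be the part of $\{0,\dots,L\}$ lying in one residue class modulo $\ell$. Let $x^*$ be the least $x\in R$ for which both $\mu_x\ge t$ and $\Gamma_x$ hold. Let $\sigma$ be the first $n>x^*$ with $\mu(x^*,n)\ge y$, and put $\sigma=\infty$ if there is no such $x^*$. The intervals $(x,x+\ell]$, $x\in R$, are disjoint, so $\sigma$ is a stopping time. If it is finite, then $\sigma\le L+\ell$, and $\mu_\sigma\ge ty$ by (2.1).

The events

$$\{\mu_x\ge t\}\cap\Gamma_x\cap\bigcap_{x'\in R,\ x'>x}\Gamma_{x'}^c,\qquad x\in R,$$

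are disjoint, and each implies $\sigma<\infty$. By independence, the event with index $x$ has probability at least $\mathbf P\{\mu_x\ge t\}\,\beta(1-L\beta)\ge\mathbf P\{\mu_x\ge t\}\,\beta/2$. Lemma 2.3 therefore yields

$$(ty)^p\,\frac\beta2\sum_{x\in R}\mathbf P\{\mu_x\ge t\}\le1.$$

Summing over the $\ell$ residue classes, we bound the left side $D_L$ of (2.4) by

$$D_L\le\frac{2\ell}{\beta y^p}\le Cy^{\gamma'-p}\log y.$$

As $\gamma'>p$ is arbitrary, (2.4) follows. Finally, with $t_0:=L^{-1/p}$,

$$M_L(\gamma)\le(L+1)t_0^\gamma+D_L\int_{t_0}^\infty\gamma t^{\gamma-1-p}\,dt\le C(1+D_L)L^{1-\gamma/p}.\qquad\square$$

2.3. *Fractional and second moments.* For $L\in\mathbb N\cup\{\infty\}$ let $\mu_n^L$ be the part of (1.1) in which all $t_i-t_{i-1}\le L$. Let $a_n^L(\gamma)$ be its $\gamma$th moment. For $r\ge0$ put

$$\varphi_r^L(\gamma):=\mathbf Em^\gamma\,\sum_{x=0}^ra_x(\gamma)\sum_{r-x<j\le L}K(j)^\gamma.$$

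LEMMA 2.5. *Let $0<\gamma\le1$. For $n>r$,*

$$a_n^L(\gamma)\le\varphi_r^L(\gamma)\,\max\{a_z^L(\gamma):\ z\ge0,\ n-r-L\le z<n-r\}.\tag{2.6}$$

*Moreover, for every $N\ge1$,*

$$\min_{0\le r<N}\varphi_r^L(\gamma)\le\frac{\mathbf Em^\gamma}N\,M_N(\gamma)\sum_{j\le L}\min(j,N)K(j)^\gamma.\tag{2.7}$$

PROOF. Split each term of (1.1) at the step from a point $x\le r$ to a point $x+j>r$. This writes $\mu_n^L$ as a sum of products $\mu_x^L\,K(j)\,m_{x+j}\,\mu^L(x+j,n)$ with independent factors. Subadditivity of $t\mapsto t^\gamma$ gives (2.6). For (2.7), average over $r<N$ and note that a pair $(x,j)$ occurs for at most $\min(j,N)$ values of $r$. $\square$

LEMMA 2.6. *Let $\mathbf Em=1$. Then $p<\infty$. If $\chi>1$, then $p<2$. If $\chi<1$, then $p\ge2$ and $\sup_LM_L(2)<\infty$.*

PROOF. For some $\eta>0$ we have $\mathbf P\{m\ge1+\eta\}>0$. Hence $\mu_n\ge\sum_k(1+\eta)^kK^{*k}(n)$ with positive probability. The right side exceeds 1 for some $n$, so $p<\infty$.

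Let $v:=\operatorname{Var}(m)$. If $v=\infty$, then $a_1(2)=\infty$ and $p<2$. Otherwise, writing $m_t=1+(m_t-1)$ for $t<n$ in (1.1) gives

$$\mu_n=m_n\sum_{k\ge0}\ \sum_{0<x_1<\dots<x_k<n}u_{x_1}u_{x_2-x_1}\cdots u_{n-x_k}\prod_{i=1}^k(m_{x_i}-1).$$

The terms are orthogonal. With $g(z):=\sum_{n\ge1}u_n^2z^n$ we get

$$\sum_{n\ge1}a_n(2)z^n=(1+v)g(z)\sum_{k\ge0}(vg(z))^k.$$

If $\chi>1$, this diverges for some $z<1$. If $\chi<1$, it converges at $z=1$. $\square$

**3. Survival through long lives.** We now pass from the means to the population. We start with two lower bounds.

PROPOSITION 3.1. (i) *For every $\gamma>p$ we have $\mathbf P\{Z_n>0\}\ge c\bar K(n)^\gamma$.*

(ii) *If $F(0)>0$ and $\mathbf E|\log(1-Q(\{0\}))|<\infty$, then $Z$ survives forever with positive probability.*

PROOF. (i) Let $y:=\max(2,\lceil1/\bar K(n)\rceil)$. By Lemma 2.1, with probability at least $cy^{-\gamma}$ there is a time at which $y$ or more individuals are born. Their lifetimes are independent of the history up to the first such time. With probability at least $1-e^{-1}$ one of these lifetimes exceeds $n$, and then $Z_n>0$.

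(ii) Choose $N$ with $\mathbf E\log\mu_N>0$ and consider the process of successors from the proof of Lemma 2.1, without truncation. Its conditional mean offspring number is $\mu_N$. The conditional probability of at least one successor is at least $K(N)(1-Q_N(\{0\}))$. By Smith and Wilkinson (1969), a classical process survives with positive probability if the logarithms of these two quantities are integrable and the first has positive expectation. $\square$

For the upper bound, fix $\delta\in(0,1)$ and put $L:=\lfloor n^{1-\delta}\rfloor$. Call an individual *long-lived* if its lifetime exceeds $L$. Let $H_n$ be the number of long-lived individuals born up to time $n$. Let $A_n$ be the event that some individual born in $(n-L,n]$ has no long-lived ancestor. Outside $A_n$, every individual alive at time $n$ is long-lived or descends from a long-lived one. In particular,

$$\{Z_n>0\}\subset\{H_n\ge1\}\cup A_n.\tag{3.1}$$

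PROPOSITION 3.2. *Let $s\le p\le1$. Then $\mathbf P(A_n)\le\exp(-n^{\delta/3})$ for large $n$. Moreover, for every fixed $b\ge0$,*

$$\mathbf P\{G_n\ge n^b\}\le n^{-bp+o(1)},\qquad\mathbf E\min(G_n,n^b)\le n^{b(1-p)+o(1)},\tag{3.2}$$

$$\mathbf P\{H_n\ge n^b\}\le n^{-(\alpha(1-\delta)+b)p+o(1)}.\tag{3.3}$$

PROOF. Let $\gamma<p$ and $N:=\lfloor n^{1-\delta/2}\rfloor$. By (2.7), (2.5) and Assumption A1,

$$\min_{r<N}\varphi_r^L(\gamma)\le N^{-\gamma/p+o(1)}L^{(2-\gamma/s)^++o(1)}.$$

Since $p\ge s$, the exponent of $n$ on the right tends to a limit of at most $-\delta/2$ as $\gamma\uparrow p$. We fix $\gamma<p$ for which it is negative. For large $n$ there is then an $r<N$ with $\varphi_r^L(\gamma)\le e^{-1}$. As $a_x^L(\gamma)\le1$ for all $x$, induction in (2.6) gives

$$a_x^L(\gamma)\le\exp(-\lfloor x/(r+L)\rfloor).$$

We have $\mathbf P(A_n\mid\Pi)\le\min(1,\sum_{n-L<x\le n}\mu_x^L)$, and $\min(1,t)\le t^\gamma$. Hence

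$$\mathbf P(A_n)\le\sum_{n-L<x\le n}a_x^L(\gamma)\le L\exp\Big(1-\frac{n-L}{2N}\Big),$$

which proves the first claim.

Next, $\mathbf E[G_n\mid\Pi]=T_n$ and $\mathbf E[H_n\mid\Pi]=\bar K(L)T_n$. By Jensen's inequality, subadditivity and (2.5), for every $\gamma<p$,

$$\mathbf EG_n^\gamma\le\mathbf ET_n^\gamma\le n^{1-\gamma/p+o(1)},\qquad\mathbf EH_n^\gamma\le\bar K(L)^\gamma n^{1-\gamma/p+o(1)}.\tag{3.4}$$

Apply Markov's inequality and the bound $\min(G_n,y)\le y^{1-\gamma}G_n^\gamma$. Then let $\gamma\uparrow p$. $\square$

If $\mathbf Em=1$ and $p>1$, the environment cannot do all the work, and the fluctuations of the branching itself contribute. We shall use the identity

$$\mathbf EZ_n=\sum_{k\ge0}(\mathbf Em)^k\,\mathbf P\{\zeta_1+\dots+\zeta_k\le n<\zeta_1+\dots+\zeta_{k+1}\},\tag{3.5}$$

where the $\zeta_i$ are i.i.d. with law $K$. It holds because the births along a line of descent take place at distinct times. For $\mathbf Em=1$ it gives $\mathbf EZ_n=1$.

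PROPOSITION 3.3. *Let $\mathbf Em=1$, $p>1$ and $\alpha<1$, and put $q:=\min(p,2)$. Then $\mathbf P\{Z_n>0\}\le n^{-\alpha/q+o(1)}$. If $\mathbf E\sum_yy^2Q(\{y\})<\infty$ and $\chi\ne1$, then also $\mathbf P\{Z_n>0\}\ge n^{-\alpha/q+o(1)}$.*

PROOF. *Upper bound.* Independently mark each individual, one with lifetime $j$ being marked with probability $\min(j,n)/n$. Each individual is then marked with probability

$$\varepsilon:=\mathbf E\min(\zeta,n)/n=n^{-\alpha+o(1)}.$$

The *family* of an individual consists of itself and its descendants. Let $w$ be the conditional probability, given $\Pi$, that the family of the ancestor contains a mark, and let $\pi:=\mathbf Ew$. On $\{Z_n>0\}$ there is a line of descent whose lifetimes add up to more than $n$. Hence $\pi\ge(1-e^{-1})\mathbf P\{Z_n>0\}$.

For an integer $t\ge1$, let $N_t$ be the number of marked individuals born up to time $t$, plus the number of individuals alive at time $t$ that have a marked descendant. If there is a mark at all, then $N_t\ge1$.

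The first part of $N_t$ has mean $\varepsilon U(t)\le\varepsilon(t+1)$. Given the history up to time $t$ and its own time of death, an individual alive at time $t$ has a marked descendant with probability at most $\mathbf Em\cdot\pi=\pi$. Since $\mathbf EZ_t=1$, we get $\mathbf EN_t\le\varepsilon(t+1)+\pi$. Therefore

$$\mathbf P\{N_t\ge2\}\le\mathbf EN_t-\mathbf P\{N_t\ge1\}\le\varepsilon(t+1).\tag{3.6}$$

Now let $y\ge2$ be an integer, and let $\sigma$ be the first time at which $y$ or more individuals are born. If $\sigma\le t$ and two of them have a mark in their families, then $N_t\ge2$. The environment after time $\sigma$ is a fresh copy of $\Pi$. A binomial variable with parameters $y$ and $w$ is at least 2 with probability at least $c\min(1,yw)^2$. Thus (3.6) gives

$$\mathbf P\{\sigma\le t\}\ \mathbf E\min(1,yw)^2\le C\varepsilon t.\tag{3.7}$$

Take $y=2$ and $t=1$. Then $\mathbf P\{\sigma\le1\}>0$, because $\mathbf P\{m>1\}>0$. So $\pi^2\le\mathbf Ew^2\le C\varepsilon$, which settles the case $p\ge2$.

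For $\gamma>p$, take $t=\ell(y)$ from Lemma 2.1. Then (3.7) gives $\mathbf P\{w\ge1/y\}\le C\varepsilon y^\gamma\log y$, and hence

$$\mathbf P\{w\ge z\}\le C\varepsilon z^{-\gamma}\log(2/z),\qquad0<z\le1.$$

Integrating over $z\ge\varepsilon^{1/\gamma}$ and using $\gamma>1$, we find $\pi\le C\varepsilon^{1/\gamma}\log(2/\varepsilon)$. Let $\gamma\downarrow p$.

*Lower bound.* Let $1<\gamma\le2$. The martingale differences of $T_L$ with respect to the environment are $(\mu_x/m_x)(m_x-1)U(L-x)$, $1\le x\le L$, and $\mathbf ET_L=U(L)$. We use the inequality $\mathbf E|\sum_x\Delta_x|^\gamma\le2\sum_x\mathbf E|\Delta_x|^\gamma$ for martingale differences [von Bahr and Esseen (1965)]. It yields

$$\mathbf ET_L^\gamma\le C\,U(L)^\gamma M_L(\gamma).\tag{3.8}$$

Now put $\varepsilon:=\bar K(n)$ and let $L\le n$. Consider an individual born at time $x\le L$. Let $w_x$ be the conditional probability, given $\Pi$, that some member of its family is born by time $L$ and has a lifetime exceeding $n$. Then $\mathbf P\{Z_n>0\}\ge\mathbf Ew_0$. With $f_y$ the generating function of $Q_y$,

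$$w_x=\varepsilon+\sum_{x<y\le L}K(y-x)\big(1-f_y(1-w_y)\big).$$

The variable $w_y$ is independent of $Q_y$ and at most $\varepsilon\sum_{y\le z\le L}\mu(y,z)$. Hence

$$d_y:=\mathbf Ew_y-\mathbf E[1-f_y(1-w_y)]\le\tfrac12\,\mathbf Ef_y''(1)\,\mathbf Ew_y^2\le C\,\mathbf Ew_y^\gamma\le C\varepsilon^\gamma\,\mathbf ET_L^\gamma.$$

Taking expectations in the equation for $w_x$ and solving the resulting renewal equation, we obtain

$$\mathbf Ew_0=\varepsilon U(L)-\sum_{y=1}^Lu_yd_y\ge\varepsilon U(L)\big(1-C\varepsilon^{\gamma-1}U(L)^\gamma M_L(\gamma)\big).\tag{3.9}$$

If $\chi>1$, then $p<2$ by Lemma 2.6, and we take $\gamma\in(1,p)$ and $\eta:=1-\gamma/p$. If $\chi<1$, we take $\gamma:=2$ and $\eta:=0$. In both cases $M_L(\gamma)\le L^{\eta+o(1)}$, by (2.5) and Lemma 2.6, respectively.

Let $L:=\lfloor n^\theta\rfloor$ with $0<\theta<\alpha(\gamma-1)/(\alpha\gamma+\eta)$. By (2.2), the bracket in (3.9) tends to 1. So $\mathbf P\{Z_n>0\}\ge n^{-\alpha(1-\theta)+o(1)}$. The upper limit for $\theta$ equals $1/2$ if $\chi<1$, and tends to $1-1/p$ as $\gamma\uparrow p$ if $\chi>1$. This proves the lower bound. $\square$

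**4. Proofs of Theorems 1.1 and 1.3–1.5.** We first locate the critical point in terms of $p$, and then combine this with the estimates of Section 3.

PROOF OF THEOREM 1.3. (i) If $p>0$, Jensen's inequality gives $\mathbf E\log\mu_n\le0$ for all $n$, so $F(0)=0$. If $p<s$, Lemma 2.2 gives $F(0)>0$.

(ii) Let $p(h)$ be the exponent belonging to $\mu_n(h)$. By Hölder's inequality,

$$\mu_n(\theta h_1+(1-\theta)h_2)\le\mu_n(h_1)^\theta\mu_n(h_2)^{1-\theta},\qquad0<\theta<1.$$

A second application of Hölder's inequality shows that $1/p(h)$ is convex on $\{h:p(h)>0\}$. We go through the possible values $p\ge s$.

*The case $p=s$.* Here $h_2:=-\log\mathbf Em<0$ and $p(h_2)\ge1$. Suppose $F(h_1)=0$ for some $h_1>0$. Then $p(h_1)\ge s$ by (i), and convexity gives $1/p(0)<1/s$, a contradiction. So $Z$ is critical.

*The case $s<p\le1$.* For $s<\gamma<p$, (2.7) and (2.5) give

$$\min_{r<N}\varphi_r^\infty(\gamma)\le N^{-\gamma/p+(2-\gamma/s)^++o(1)}.$$

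The exponent is negative for $\gamma$ close to $p$. Hence $\varphi_r^\infty(\gamma)<1$ for some $r$ and $\gamma$. Multiplying all means by $e^h$, $h>0$, multiplies this quantity by at most $e^{\gamma h(r+1)}$. So it stays below 1 for small $h>0$. By (2.6), $\mathbf E\mu_n(h)^\gamma$ is then bounded in $n$, and $F(h)=0$. So $Z$ is subcritical.

*The case $p>1$.* Here $\mathbf Em\le1$. If $\mathbf Em<1$, then $Z$ is subcritical, because $F(-\log\mathbf Em)=0$. Let $\mathbf Em=1$ and suppose $F(h)=0$ for some $h>0$. Then

$$\frac1{p(\theta h)}\le\frac\theta s+\frac{1-\theta}p<1$$

for small $\theta>0$. This contradicts $e^{\theta h}\,\mathbf Em>1$. So $Z$ is critical.

(iii) By Lemma 2.6, $p<\infty$. Since $M_L(1)=U(L)$, relations (2.2) and (2.5) give $\min(\alpha,1)\le1-1/p$. This means that $\alpha<1$ and $p\ge1/(1-\alpha)$.

If $\alpha\ge1/2$, it follows that $p\ge2$, and so $\chi\le1$ by Lemma 2.6. If $\alpha>1/2$, then $\sum_{x\le L}u_x^2\ge U(L)^2/(L+1)\to\infty$, so $\chi=\infty$. Hence $\alpha>1/2$ is impossible. $\square$

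PROOF OF THEOREM 1.4. By Theorem 1.3(i), $p\ge s$.

Let $p\le1$. Proposition 3.1(i) gives $\mathbf P\{Z_n>0\}\ge n^{-\alpha p+o(1)}$. By (3.1) and Proposition 3.2 with $b=0$,

$$\mathbf P\{Z_n>0\}\le n^{-\alpha(1-\delta)p+o(1)}$$

for every $\delta\in(0,1)$. This covers the case $\mathbf Em>1$ and the case $\mathbf Em=1$, $p=1$.

If $\mathbf Em=1$ and $p>1$, then $\alpha<1$ by Theorem 1.3(iii), and Proposition 3.3 applies.

If $\mathbf Em<1$, then (3.5) gives, for every $b\in(0,\alpha)$,

$$\bar K(n)\le\mathbf P\{Z_n>0\}\le\sum_{k\ge0}(\mathbf Em)^k(k+1)\,\mathbf P\Big\{\zeta>\frac n{k+1}\Big\}\le Cn^{-b}.\qquad\square$$

PROOF OF THEOREM 1.1 AND COROLLARY 1.2. Each of the three hypotheses of Theorem 1.1 excludes the second case of Theorem 1.3(ii). For the first two this follows from Theorem 1.3(iii). Hence $p=s<1$ and $\mathbf Em>1$, and Theorem 1.4 gives the exponent $\alpha s$.

In the corollary, $\alpha=d/2-1>1/2$ for $d\ge4$. For $d\in\{1,3\}$ we have $\alpha=1/2$ and $K(j)\sim cj^{-3/2}$. The bounds preceding (2.2) then show that $U(L)$ is of exact order $\sqrt L$. So $U(aL)-U(L)\ge c\sqrt L$ for a large integer $a$ and all $L\ge1$. By the Cauchy–Schwarz inequality, $\sum_{L<x\le aL}u_x^2\ge c$, and hence $\sum_nu_n^2=\infty$. The probability in the corollary is $\mathbf P\{Z_n>0\}$ multiplied by the return probability of the walk. $\square$

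PROOF OF THEOREM 1.5. Here $s\le p<1$. Let $\eta>0$.

By (3.1),

$$\bar K(n)\le\mathbf P\{Z_n>0\mid\Pi\}\le\bar K(L)T_n+\mathbf P(A_n\mid\Pi).$$

By Proposition 3.2 and the Borel–Cantelli lemma, $\mathbf P(A_n\mid\Pi)\le n^{-\alpha}$ eventually a.s. By (3.4) with $\gamma$ close to $p$, the probabilities $\mathbf P\{T_n>n^\eta\}$ are summable along powers of 2. As $T_n$ increases with $n$, it follows that $T_n\le n^{o(1)}$ a.s. Since $\delta$ is arbitrary, the first claim follows.

For the conditional statements recall that $\mathbf P\{Z_n>0\}=n^{-\alpha p+o(1)}$. So an event of probability at most $n^{-\alpha p-c}$ is negligible. In particular $A_n$ is negligible, and (3.1) gives the last claim of the theorem. By (3.2), the event $\{G_n\ge n^{\alpha+\eta}\}$ is negligible as well.

Number the individuals in order of birth, breaking ties without looking at their lifetimes. The lifetime of the $i$th individual is independent of the event $\{G_n\ge i\}$. Hence, for $\eta<\alpha$, (3.2) gives

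$$\mathbf P\{H_n\ge1,\ G_n\le n^{\alpha-\eta}\}\le\bar K(L)\,\mathbf E\min(G_n,n^{\alpha-\eta})\le n^{-\alpha p+\alpha\delta-\eta(1-p)+o(1)}.$$

For small $\delta$ this is negligible. Thus $\log G_n/\log n\to\alpha$.

It remains to show that $\{Z_n\ge n^\eta\}$ is negligible. Put $\eta':=\eta p/4$. By (3.3), the event $\{H_n\ge n^{\eta'}\}$ is negligible for small $\delta$. Outside this event and $A_n$, the inequality $Z_n\ge n^\eta$ forces one of the first $n^{\eta'}$ long-lived individuals to have at least $n^{\eta-\eta'}-1$ descendants born by time $n$.

Condition on the history up to the birth of the $i$th long-lived individual, including the lifetimes of all individuals born by then. The environment after that time is fresh. So the number of its descendants born by time $n$ is dominated by a variable whose conditional mean given the environment is distributed as $mT_n$, with independent factors. As in (3.4), this variable is at least $n^{\eta-\eta'}-1$ with probability at most $n^{-(\eta-\eta')p+o(1)}$. Summing over $i\le n^{\eta'}$ and using (3.3) with $b=0$, we obtain the bound

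$$n^{\eta'}\,\mathbf P\{H_n\ge1\}\,n^{-(\eta-\eta')p+o(1)}\le n^{-\alpha p+\alpha\delta-\eta p/2+o(1)}.$$

This is negligible for small $\delta$, which completes the proof. $\square$
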